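# Centralizer classes in reductive groups are counted by maximal tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group over an infinite perfect field $k$ of any characteristic. We prove that the number of conjugacy classes of centralizers in $G(k)$ equals the number of $G(k)$-classes of maximal tori, up to a factor depending only on the rank. The same holds over imperfect fields whose characteristic does not divide the order of the Weyl group. We obtain a necessary and sufficient condition for finiteness over every perfect field and every local field. Earlier results gave sufficient conditions, over fields of type (F) in very good characteristic.

## 1. Introduction

Two elements of a group lie in the same *$z$-class* if their centralizers are conjugate. Let $k$ be a field of characteristic $p\ge0$. Let $G$ be a connected reductive $k$-group with absolute root system $\Phi$, Weyl group $W$ and semisimple rank $r$. We consider two cardinal numbers:

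- $z(G)$, the number of $z$-classes in $G(k)$;
- $t(G)$, the number of $G(k)$-conjugacy classes of maximal $k$-tori of $G$.

### Known results

A field has *type (F)* if it is perfect and has finitely many extensions of each degree.

Steinberg [St, §3.6] proved that $z(G)$ is finite over algebraically closed fields of good characteristic. Over fields of type (F), finiteness was proved by Kulkarni [Ku] for $\mathrm{GL}_n$, and by Gongopadhyay and Kulkarni [GK] for orthogonal and symplectic groups with $p\neq2$. The main finiteness theorem of Bhunia's thesis [Bh, Theorem 8.2.4], published in [BS1], treats unitary groups over fields of type (F) with $p\ne2$.

The strongest previous result I know of is due to Garge and Singh [GS]; see also the survey [BS2].

> If $k$ has type (F) and $p$ is zero or very good for $G$, then $z(G)$ is finite.

They also show that over a perfect field not of type (F), *some* $\mathrm{GL}_n$ has infinitely many $z$-classes. This does not decide finiteness for a given $G$. Their proof rests on the Borel–Serre finiteness theorem for Galois cohomology [BSe], which needs type (F).

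### New results

A prime is *very good* for $G$ if it satisfies the following for each irreducible component of $\Phi$: it does not divide $n$ in type $A_{n-1}$, it is not $2$ in any other type, it is not $3$ in the exceptional types, and it is not $5$ in type $E_8$. We use the hypothesis

> **(H)** Either $k$ is perfect, or $p$ is very good for every connected reductive $k$-subgroup of $G$ of maximal rank.

A prime that is not very good for such a subgroup divides $|W|$. So (H) holds for all perfect fields, and for all fields with $p\nmid|W|$.

**Theorem A.** *For each $r$ there is an integer $c(r)$, independent of the field and its characteristic, such that (H) implies*
$$z(G)\le c(r)\,t(G).$$
*The number of unipotent conjugacy classes of $G(k)$ satisfies the same bound. If moreover $k$ is infinite, then*
$$t(G)\le z(G)\le c(r)\,t(G).$$

The inequality $t(G)\le z(G)$ is a standard observation. It shows that the upper bound is optimal up to the value of $c(r)$.

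**Theorem B.** *Suppose that $k$ is perfect, or that $k$ is a local field of any characteristic, or that $p\nmid|W|$. Then $G(k)$ has finitely many $z$-classes if and only if $G$ has finitely many $G(k)$-classes of maximal tori.*

**Corollary C.**

1. *Suppose that $k$ is perfect or $p\nmid|W|$. If $k$ has finitely many separable extensions of degree at most $|W|^{2r}$, then $z(G)$ is finite.*
2. *Let $k=\mathbb F_q((x))$. If $p\nmid|W|$, then $z(G)$ is finite. If $G$ is split, the converse holds.*

Part 1 contains the theorem of Garge and Singh. It also answers [Bh, Problem 10.1.2] for connected groups in all characteristics. For unitary groups we get the following sharp form of the theorem of the thesis.

**Corollary D.** *Let $K/k$ be a separable quadratic extension of an infinite field, and let $\varphi$ be a nondegenerate hermitian form of dimension $n\ge2$ over $K$. Suppose that $k$ is perfect or $p>n$. Let $\tau(\varphi)$ be the number of isomorphism classes of pairs $(E,a)$ such that:*

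- *$E$ is an étale $k$-algebra of degree $n$;*
- *$a\in E^\times$ is taken modulo norms from $E\otimes_kK$;*
- *the form $\operatorname{Tr}_{E\otimes K/K}(a\bar xy)$ is isometric to $\varphi$.*

*Then $\tau(\varphi)\le z(\mathrm U(\varphi))\le c(n-1)\,\tau(\varphi)$. In particular, $z(\mathrm U(\varphi))$ is finite if $k$ has finitely many separable extensions of degree at most $2n$.*

Section 8 gives examples over fields not of type (F). It also shows that neither connectedness nor (H) can be dropped from Theorem A.

### Method

As in [St], the Jordan decomposition reduces the problem to unipotent elements. As in Bala–Carter theory, we then pass to distinguished unipotent elements $u$. Their rational classes are controlled by cocycles in the finite component group $A(u)$ of the centralizer.

The new step is to bound these cocycles by tori. A rational distinguished element forces the group to be so isotropic that its Weyl group supplies at least as many cocycles as $A(u)$ has. Those cocycles are then realized by maximal tori. This step uses the classification of unipotent classes and of Tits indices.

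## 2. Two counting lemmas

Let $k_s\subset\bar k$ be separable and algebraic closures of $k$, and put $\Gamma=\operatorname{Gal}(k_s/k)$. Actions, cocycles and homomorphisms of $\Gamma$ are continuous. We write $G_{\rm sc}$ for the simply connected cover of the derived group and $G_{\rm ad}$ for the adjoint group. The maximal $k$-tori of these groups correspond bijectively, so
$$t(G_{\rm ad})\le t(G)\le t(G_{\rm sc}).$$
The notation $X\ll Y$ means $X\le cY$ for an integer $c$ depending only on an upper bound for the semisimple rank.

For a finite group $F$ put
$$h(F)=|\operatorname{Hom}(\Gamma,F)|,\qquad h_n=h(S_n),\qquad \beta(F)=\sup|Z^1(\Gamma,F)|,$$
where the supremum runs over all actions of $\Gamma$ on $F$ by automorphisms. The function $h$ is multiplicative on direct products and monotone under inclusion.

**Lemma 2.1.**

(a) *We have $\beta(F)\le h_{|F|}$. If $F$ has trivial centre, then $\beta(F)\le h(\operatorname{Aut}F)$.*

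(b) *If $\Gamma$ acts on $F$ and $1=F_0\subset\dots\subset F_m=F$ are $\Gamma$-stable normal subgroups of $F$, then $|Z^1(\Gamma,F)|\le\prod_i\beta(F_i/F_{i-1})$.*

(c) *The following bounds hold.*

| $F$ embeds in | $\beta(F)$ is at most |
|---|---|
| $S_3$ | $h_3$ |
| $S_4$ | $\max(h_4,h_2^3)$ |
| $S_5$, with order prime to $5$ | $\max(h_4,h_2^3,h_2h_3)$ |
| $S_5$, with order divisible by $5$ | $h_5$ |

*Proof.* (a) A cocycle $c$ defines an action $\sigma*x=c_\sigma\,\sigma(x)$ on the set $F$, and $c_\sigma=\sigma*1$. If $F$ has trivial centre, $c$ is also determined by the homomorphism $\sigma\mapsto\operatorname{Int}(c_\sigma)\circ\sigma$ to $\operatorname{Aut}F$.

(b) The fibre of $Z^1(\Gamma,F)\to Z^1(\Gamma,F/F_1)$ through $c$ is in bijection with the set of cocycles in the twist of $F_1$ by $c$. Now use induction on $m$.

(c) Up to isomorphism, the subgroups of $S_5$ are the following.

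- The groups of order at most $5$. Apply the first bound in (a).
- The centreless groups $S_3$, $\mathrm{Alt}_4$, $S_4$, with automorphism groups $S_3$, $S_4$, $S_4$.
- Centreless groups of orders $10,20,60,120$, whose automorphism groups embed in $S_5$.
- The dihedral group of order $8$. It has a characteristic series with three factors of order $2$.
- The groups $\mathbb Z/6$ and $S_3\times\mathbb Z/2$, which do not embed in $S_4$. Each has a characteristic subgroup of order $2$ with quotient inside $S_3$.

The bounds follow from (a) and (b). ∎

We use two results that hold over every field.

**(Q1)** (Gille [Gi], Raghunathan [Ra]; the result goes back to Kottwitz [Ko].) Let $H$ be quasi-split and semisimple. Let $T_0$ be a maximal $k$-torus in a Borel $k$-subgroup, and $W_H$ its Weyl group with the natural $\Gamma$-action. For every $c\in Z^1(\Gamma,W_H)$, the twisted torus ${}_cT_0$ is isomorphic to a maximal $k$-torus of $H$.

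**(Q2)** (Borel–Tits [BT1, Théorème 7.2].) The group $G$ contains a split connected reductive $k$-subgroup whose Weyl group is the relative Weyl group $W_k$ of $G$.

**Lemma 2.2.** *Let $G$ be semisimple, over any field.*

(a) *If $H\subset G$ is a quasi-split semisimple $k$-subgroup, then $|Z^1(\Gamma,W_H)|\ll t(G_{\rm ad})$.*

(b) *If such an $H$ has type $A_{n-1}$, then $h_n\ll t(G_{\rm ad})$.*

(c) *If $F$ embeds in $W_k$, then $h(F)\ll t(G_{\rm ad})$.*

*Proof.* (a) For a maximal $k$-torus $T$ of $G$, let $\Gamma_T$ be the kernel of the action of $\Gamma$ on $X^*(T)$. It has index at most $|\operatorname{Aut}\Phi|$ and depends only on the $G_{\rm ad}(k)$-class of $T$.

A cocycle $c\in Z^1(\Gamma,W_H)$ is determined by the homomorphism
$$\rho_c:\Gamma\to\operatorname{Aut}\Phi_H,\qquad \sigma\mapsto c_\sigma\circ\sigma,$$
which gives the Galois action on $X^*({}_cT_0)$. By (Q1), ${}_cT_0$ embeds in $H$, hence in some maximal $k$-torus $T$ of $G$. Its character group is a quotient of $X^*(T)$, so $\rho_c$ factors through $\Gamma/\Gamma_T$.

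There are at most $t(G_{\rm ad})$ such quotients of $\Gamma$. The number of maps from each of them to $\operatorname{Aut}\Phi_H$ is bounded in terms of $r$.

(b) Here $\Gamma$ acts on $W_H=S_n$ by conjugation through a homomorphism $\epsilon:\Gamma\to\{1,w_0\}$, where $w_0$ is the longest element. The map $c\mapsto(\sigma\mapsto c_\sigma\epsilon(\sigma))$ is a bijection $Z^1(\Gamma,W_H)\to\operatorname{Hom}(\Gamma,S_n)$.

(c) Apply (a) to the derived group of the subgroup in (Q2). ∎

## 3. Unipotent elements

A unipotent element $u$ of a connected reductive group $M$ is *distinguished* if every torus of $M_{\bar k}$ centralizing $u$ is central in $M_{\bar k}$. We write $A_M(u)$ for the component group of the centralizer of $u$ in $M(\bar k)$. We write $d(M)$ for the number of $M(k)$-classes of distinguished unipotent elements of $M(k)$.

### 3.1. Results quoted from the literature

Statements (Q3)–(Q6) concern groups over $\bar k$, in any characteristic.

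**(Q3)** ([Lu1], [LS].) The number of unipotent classes is bounded in terms of $r$ alone.

**(Q4)** (Classical groups: [LS, Chapters 3–7], [Sp, I.2]; see also [Sh, §2].) In $\mathrm{SL}_n$ the distinguished unipotent elements are the regular ones. Their centralizers have dimension $n-1$ and at most $n$ components.

Let $I=\mathrm{Sp}(V)$ or $\mathrm O(V)$, with $\dim V\geq 4$, and with $\dim V$ even if $p=2$. Let $u\in I^\circ$ be unipotent.

- (a) Suppose $p\ne2$ and $u$ is distinguished. Then its Jordan blocks have distinct sizes $\lambda_1>\dots>\lambda_b$, all even for $\mathrm{Sp}(V)$ and all odd for $\mathrm O(V)$. We have $A_I(u)=\{\pm1\}^b$. With $x=u-1$, the $i$-th sign is the action on the line
$$(\ker x\cap\operatorname{im}x^{\lambda_i-1})/(\ker x\cap\operatorname{im}x^{\lambda_i}).$$
- (b) Suppose $p=2$. Then $A_I(u)$ is an elementary abelian $2$-group, of rank at most the number of distinct Jordan block sizes. The space $V$, with its form and $u$, has a model over $\mathbb F_2$ for which Frobenius acts trivially on $A_I(u)$.
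- (c) In the simply connected group of type $D_4$, the centralizer of a distinguished element has dimension $4$ or $6$. If $p\neq2$, the centre of the group maps isomorphically onto the component group. If $p=2$, the component group has order at most $2$.

**(Q5)** (Exceptional groups: [LS, Tables 22.1.1–22.1.5].) For $u$ distinguished in an adjoint exceptional group $G$:

| type | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $A_G(u)$ embeds in | $S_3$ | $S_4$ | $S_3$ | $S_4$ | $S_5$ |
| $\dim Z_G(u)$ is at most | $6$ | $16$ | $12$ | $21$ | $40$ |

The order of $A_G(u)$ is divisible by $5$ only for two classes, both in $E_8$. One is the regular class when $p=5$; its centralizer has dimension $8$. The other is $E_8(a_7)$, the Richardson class of the distinguished parabolic with Levi type $A_4+A_3$. That is the only class of distinguished parabolics of $E_8$ with Levi factor of dimension $40$.

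**(Q6)** (Clarke–Premet [CP].) Let $P$ be the parabolic subgroup attached to an even weighted Dynkin diagram, for instance a distinguished parabolic. An element of the Richardson class of $P$ lies in the unipotent radical of exactly one conjugate of $P$.

This is a special case of Lusztig's conjecture [Lu2, §1], proved in [CP], that his sets $X^\triangle$ partition the unipotent variety. Indeed, the Richardson class is dense in the union of the conjugates of $R_u(P)$, so it lies in the corresponding unipotent piece.

The last two statements concern $k$-forms. Throughout, $L_0$ denotes a Levi subgroup of a minimal parabolic $k$-subgroup.

**(Q7)** (Tits [Ti1, Table II].) Let $G$ be absolutely almost simple and not quasi-split. Apart from the indices $E_{7,4}^{9}$ and $E_{8,4}^{28}$, we have:

| type | ${}^{3,6}D_4$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|
| $\dim L_0$ is at least | $10$ | $14$ | $22$ | $18$ | $31$ | $68$ |

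Both excluded indices have relative root system $F_4$. For $E_{8,4}^{28}$, the group $L_0$ has type $D_4$ and dimension $32$.

**(Q8)** Let $G$ be semisimple.

- (a) (Borel–Tits [BT2].) If $k$ is perfect, every unipotent element of $G(k)$ lies in the unipotent radical of a parabolic $k$-subgroup.
- (b) (See McNinch [Mc] and [MT].) Suppose $p$ is very good. Then centralizers of elements of $G(k)$ are smooth, and there is a $G$-equivariant $k$-isomorphism between the unipotent and nilpotent varieties. Every nilpotent $X\in\operatorname{Lie}(G)(k)$ has an associated cocharacter $\lambda$ defined over $k$, for which $X$ has weight $2$. The unipotent radical of $Z_G(X)$ is defined and split over $k$. If $X$ is distinguished, then $P(\lambda)$ is a distinguished parabolic whose Levi factors have dimension $\dim Z_G(X)$.

### 3.2. Rationality lemmas

**Lemma 3.1.** *Let $G$ be semisimple, with $k$ perfect or $p$ very good. Let $u\in G(k)$ be distinguished unipotent.*

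(a) *We have $\dim L_0\le\dim Z_G(u)$.*

(b) *The elements of $G(k)$ that are $G(\bar k)$-conjugate to $u$ form at most $|Z^1(\Gamma,A_G(u))|$ classes under $G(k)$.*

*Proof.* (a) By (Q8), $u\in R_u(P)$ for a parabolic $k$-subgroup $P$. In the imperfect case take $P=P(\lambda)$: the cocharacter contracts the nilpotent element corresponding to $u$ to $0$, so it contracts $u$ to $1$.

If $P_0\subset P$ is a minimal parabolic $k$-subgroup, then $u\in R_u(P_0)$. The class of $u$ therefore lies in the image of $G\times^{P_0}R_u(P_0)$. This variety has dimension $\dim G-\dim L_0$.

(b) Let $Z$ be the centralizer of $u$, with its reduced structure if $k$ is perfect. It is a smooth $k$-group. Its identity component contains no nontrivial torus, so it is unipotent. It is also split: automatically if $k$ is perfect, and by (Q8b) otherwise. Hence $H^1(k,Z^\circ)=1$.

Let $u'\in G(k)$ be $G(\bar k)$-conjugate to $u$. Then it is $G(k_s)$-conjugate to $u$; in the imperfect case this is because the transporter is smooth. So the rational classes in question inject into $H^1(k,Z)$.

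Twisting $Z$ by the cocycle of $u'$ gives the centralizer $Z'$ of $u'$. By [Se, I.5.5], the fibre of $H^1(k,Z)\to H^1(\Gamma,A_G(u))$ through this cocycle is a quotient of $H^1(k,Z'^\circ)$. That set is trivial, by the first paragraph applied to $u'$. So the rational classes inject into $H^1(\Gamma,A_G(u))$. ∎

**Lemma 3.2.** *Let $H$ be connected reductive, with $k$ perfect or $p$ very good for $H$.*

(a) *The map $\pi:H_{\rm sc}\to H$ induces a bijection on unipotent $k$-points, and on distinguished ones.*

(b) *Every unipotent $u\in H(k)$ is distinguished in some connected reductive $k$-subgroup of $H$ of maximal rank.*

*Proof.* (a) The map $\pi$ is bijective on unipotent $\bar k$-points. The unipotent lift $\tilde u$ of a $k$-point $u$ is a $k_s$-point, because either $k_s=\bar k$ or $\pi$ is étale onto the derived group. By uniqueness it is fixed by $\Gamma$. Uniqueness also gives $Z_H(u)=Z(H)\,\pi(Z_{H_{\rm sc}}(\tilde u))$ on $\bar k$-points. So $u$ is distinguished if and only if $\tilde u$ is.

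(b) The centralizer of $\tilde u$, reduced if $k$ is perfect, is a smooth $k$-group. It therefore has a maximal torus $\tilde S$ defined over $k$. Let $S$ be the product of $\pi(\tilde S)$ and the maximal central torus of $H$. Then $S_{\bar k}$ is a maximal torus of the centralizer of $u$.

The group $M=Z_H(S)$ is connected reductive of maximal rank and contains $u$. A torus of $M_{\bar k}$ centralizing $u$ commutes with $S_{\bar k}$. By maximality it lies in $S_{\bar k}$, which is central in $M_{\bar k}$. ∎

A version of the next lemma for large $p$ appears in [Mc].

**Lemma 3.3.** *Under (H), the semisimple and unipotent parts of every $g\in G(k)$ lie in $G(k)$.*

*Proof.* We may assume that $k$ is imperfect. Choose a power $q$ of $p$ with $g_u^q=1$. Then $g^q=g_s^q$ is a semisimple $k$-point, so $H=Z_G(g^q)^\circ$ is a connected reductive $k$-subgroup of maximal rank.

The elements $g_s$ and $g_s^q$ have the same eigenspaces in a faithful representation, so they have the same centralizer. Since $g\in Z_G(g_s)^\circ$ by [Bo, 11.12], we get $g\in H(k)$. Moreover $g_s$ is central in $H$.

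By (H), the centre of $H_{\rm sc}$ is étale. Let $S$ be the maximal central torus of $H$. The isogeny $S\times H_{\rm sc}\to H$ is étale, so $g$ lifts to a $k_s$-point $(x,y)$. Then $g_s$ is the image of $(x,y_s)$. Thus $y_s$ is central in $H_{\rm sc}$ and is therefore a $k_s$-point. So $g_s\in G(k_s)$, and it is fixed by $\Gamma$ by uniqueness of the Jordan decomposition. ∎

## 4. Distinguished classes are bounded by tori

**Proposition 4.1.** *Let $G$ be absolutely almost simple and simply connected, with $k$ perfect or $p$ very good. Then $d(G)\ll t(G_{\rm ad})$.*

*Proof.* Fix a distinguished $u\in G(k)$ and put
$$\zeta=|Z^1(\Gamma,A_G(u))|.$$
By (Q3) and Lemma 3.1(b), it suffices to prove $\zeta\ll t(G_{\rm ad})$.

**Case 1: type $A_{n-1}$.** By (Q4) and Lemma 3.1(a), $\dim L_0\le n-1$. So $L_0$ is a torus and $G$ is quasi-split. Since $|A_G(u)|\le n$, Lemmas 2.1(a) and 2.2(b) give $\zeta\le h_n\ll t(G_{\rm ad})$.

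In Cases 2 and 3, $G$ has type $B_n$ with $n\ge3$, type $C_n$ with $n\ge2$, or non-trialitarian type $D_n$ with $n\ge4$. By [KMRT, §26] and [Ti1], $G$ is the simply connected cover of the identity component of an isometry group. That group belongs to a quadratic space of odd dimension, or to a central simple $k$-algebra $\mathcal A$ with a symplectic involution or a quadratic pair. In the first case, let $\mathcal A$ be the endomorphism algebra of the space. We also write $u$ for its image in $\mathcal A$.

**Case 2: these classical types, with $p\ne2$.** Put $\nu=\deg\mathcal A$ and $x=u-1$. By (Q4a), the element $x^{\lambda_1-1}\in\mathcal A$ has rank one over $\bar k$. It generates a right ideal of dimension $\nu$, so $\mathcal A$ is split. Thus the isometry group is $I=\mathrm{Sp}(V)$ or $\mathrm O(V)$ for a form over $k$. The lines in (Q4a) are defined over $k$, so $\Gamma$ acts trivially on $A_I(u)=\{\pm1\}^b$.

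In the symplectic case, $\zeta=h_2^b$ and $b\le n$. The group $G$ is split, so $W_k$ contains $(\mathbb Z/2)^n$. Lemma 2.2(c) applies.

In the orthogonal case, $A_{\mathrm{SO}(V)}(u)\cong\{\pm1\}^{b-1}$. The group $A_G(u)$ maps onto it with kernel of order at most $2$. Lemma 2.1(b) gives $\zeta\le h_2^b$. By Lemma 2.2(c), it remains to embed $(\mathbb Z/2)^b$ in $W_k$.

We have $(\operatorname{im}x^j)^\perp=\ker x^j$. Hence
$$\sum_{j\ge1}(\ker x^j\cap\operatorname{im}x^j)$$
is a totally isotropic $k$-subspace of $V$. Its dimension is $\sum_i\lfloor\lambda_i/2\rfloor=(\nu-b)/2$.

The $\lambda_i$ are distinct and odd, so $\nu\ge b^2$. As also $\nu\ge7$, we get $\nu\ge3b$. So the Witt index $m$ of $V$ is at least $b$.

- If $\nu>2m$, then $W_k=W(B_m)$ contains $(\mathbb Z/2)^m$.
- If $\nu=2m$, then $W_k=W(D_m)$ contains $(\mathbb Z/2)^{m-1}$. Here $b$ is even, so $\nu\ge3b\ge2b+2$ and $m-1\ge b$.

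**Case 3: these classical types, with $p=2$.** Now $k$ is perfect. Its Brauer group has no $2$-torsion, so $\mathcal A$ is split.

Every quadratic form over $k$ of dimension at least $3$ is isotropic. Indeed, its polar form vanishes on some plane, and on that plane the form is the square of a linear form. So $G$ is split in types $B_n$ and $C_n$, and the Witt index is at least $n-1$ in type $D_n$. Thus $W_k$ contains $(\mathbb Z/2)^n$ in types $B_n$ and $C_n$, and $(\mathbb Z/2)^{n-1}$ in type $D_n$.

There is a $k$-homomorphism $G\to I^\circ$ that is bijective on $\bar k$-points, where $I=\mathrm{Sp}(V)$ or $\mathrm O(V)$ and $\dim V=2n$. In type $B_n$, take for $V$ the quotient of the quadratic space by the radical of its polar form. Hence $A_G(u)$ embeds equivariantly in $A_I(u)$.

The space $V$, with its form and $u$, is a twisted form of the $\mathbb F_2$-model in (Q4b). So the two Galois actions on the centralizer in $I$ differ by inner automorphisms. Since $A_I(u)$ is abelian, $\Gamma$ acts trivially on it.

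Therefore $\zeta\le h_2^e$, where $e$ is the number of distinct block sizes. From $e(e+1)/2\le2n$ we get $e\le n$, and $e\le n-1$ when $n\ge4$. Lemma 2.2(c) applies.

**Case 4: trialitarian $D_4$.** By (Q4c), (Q7) and Lemma 3.1(a), $G$ is quasi-split. If $p=2$, then $\zeta\le h_2$, and Lemma 2.2(c) applies.

If $p\ne2$, then $A_G(u)$ is the centre of $G$. This is a Klein four-group, and $\Gamma$ permutes its three nontrivial elements as it permutes the outer nodes of the Dynkin diagram. Let $s_1,s_3,s_4\in W$ be the commuting reflections at those nodes. Then $\{1,s_3s_4,s_1s_4,s_1s_3\}$ is a $\Gamma$-stable subgroup of $W$, equivariantly isomorphic to $A_G(u)$. Lemma 2.2(a) gives $\zeta\le|Z^1(\Gamma,W)|\ll t(G_{\rm ad})$.

**Case 5: exceptional types.** Compare (Q5) with (Q7), using Lemma 3.1(a). We find that $G$ is quasi-split, or has index $E_{7,4}^9$ or $E_{8,4}^{28}$.

In type $G_2$, we have $\zeta\le h_3$ and $S_3\subset W_k$, so Lemma 2.2(c) applies.

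In the other types, the relative root system is $F_4$, $E_6$, $E_7$ or $E_8$. So $W_k$ contains a copy of $W(F_4)$. The group $W(F_4)$ in turn contains
$$W(A_2+\tilde A_2)=S_3\times S_3,\qquad W(B_3)\cong S_4\times\mathbb Z/2,\qquad(\mathbb Z/2)^4.$$
By Lemma 2.2(c),
$$\max(h_3^2,\ h_2h_4,\ h_2^4)\ll t(G_{\rm ad}).\tag{1}$$

The group $A_G(u)$ maps onto the component group in $G_{\rm ad}$. The kernel is the image of the centre. It has order at most $3$ in type $E_6$ and at most $2$ in type $E_7$, and it is trivial otherwise. If $5\nmid|A_G(u)|$, then (Q5) and Lemma 2.1 give:

| type | $\zeta$ is at most |
|---|---|
| $F_4$ | $\max(h_4,h_2^3)$ |
| $E_6$ | $h_3^2$ |
| $E_7$ | $h_2\max(h_4,h_2^3)$ |
| $E_8$ | $\max(h_4,h_2^3,h_2h_3)$ |

Each entry is at most the left side of (1).

Finally, suppose that $5$ divides $|A_G(u)|$. Then $G$ has type $E_8$ and $\zeta\le h_5$. Since $S_5\subset W(E_8)$, it suffices to show that $G$ is split, that is, to exclude the index $E_{8,4}^{28}$.

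If $u$ is regular, then $\dim L_0\le8$, which excludes it. Otherwise $u$ lies in the class $E_8(a_7)$. We claim that $G$ then has a parabolic $k$-subgroup of Levi type $A_4+A_3$.

- If $k$ is perfect, the unique parabolic attached to $u$ by (Q6) is $\Gamma$-stable, hence defined over $k$.
- If $k$ is imperfect, take $P(\lambda)$ from (Q8b). It is distinguished with Levi factor of dimension $40$, so it has the required type by (Q5).

The Dynkin diagram of $L_0$ is therefore a subdiagram of $A_4+A_3$. It cannot be $D_4$, so $G$ is split. ∎

**Proposition 4.2.** *Let $M$ be connected reductive, with $k$ perfect or $p$ very good for $M$. Then $d(M)\ll t(M)$.*

*Proof.* Write $M_{\rm sc}=\prod_iR_{k_i/k}G_i$, where $k_i/k$ is finite separable and $G_i$ is absolutely almost simple over $k_i$. Then $M_{\rm ad}=\prod_iR_{k_i/k}G_{i,\rm ad}$. Its maximal $k$-tori are the products of Weil restrictions of maximal $k_i$-tori of the factors. The number of factors is at most the semisimple rank. By Lemma 3.2(a) and Proposition 4.1, applied over each $k_i$,
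$$d(M)\le d(M_{\rm sc})=\prod_i d(G_i)\ll\prod_i t(G_{i,\rm ad})=t(M_{\rm ad})\le t(M).\qquad∎$$

## 5. Proof of Theorem A

Let $\mathcal M$ be a set of representatives for the $G(k)$-classes of connected reductive $k$-subgroups of $G$ of maximal rank.

**Lemma 5.1.** *Over any field, $\sum_{M\in\mathcal M}t(M)\le|W|\,2^{|\Phi|}\,t(G)$.*

*Proof.* Consider pairs $(M,T)$, where $M$ is such a subgroup and $T\subset M$ is a maximal $k$-torus. Given $T$, the group $M$ is determined by its set of roots. So there are at most $2^{|\Phi|}t(G)$ classes of pairs under $G(k)$.

The classes whose first entry is conjugate to a given $M$ correspond to the orbits of $N_{G(k)}(M)$ on the maximal $k$-tori of $M$. By conjugacy of maximal tori over $\bar k$, the group $N_{G(\bar k)}(M)/M(\bar k)$ is a subquotient of $W$. Hence $[N_{G(k)}(M):M(k)]\le|W|$. So each of these orbits is a union of at most $|W|$ orbits of $M(k)$. ∎

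We recall the structure of semisimple centralizers [St, §3.5]. If $s$ lies in a maximal torus $T$, then $Z_{G(\bar k)}(s)$ is generated by $T(\bar k)$, the root subgroups with $\alpha(s)=1$, and representatives of the stabilizer of $s$ in $W$.

The centre of $M\in\mathcal M$ lies in a maximal torus. So the set
$$\mathcal C(M)=\{Z_{G(\bar k)}(s):s\in Z(M)(\bar k)\}$$
has at most $2^{|\Phi|+|W|}$ elements. Let $\mathcal D(M)$ be a set of representatives for the distinguished unipotent classes of $M(k)$.

**Upper bound.** Assume (H) and let $g\in G(k)$. By Lemma 3.3, its Jordan decomposition $g=su$ is defined over $k$. Put $H=Z_G(s)^\circ$. This is a connected reductive $k$-subgroup of maximal rank, and it contains $s$ and $u$ by [Bo, 11.12].

By Lemma 3.2(b), $u$ is distinguished in some connected reductive $k$-subgroup $M\subset H$ of maximal rank. The element $s$ is central in $H$, so it lies in every maximal torus of $H$. Hence $s\in Z(M)$.

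After conjugating $g$ by $G(k)$, we may assume $M\in\mathcal M$. After conjugating further by $M(k)$, which fixes $s$, we may assume $u\in\mathcal D(M)$. Now
$$Z_{G(k)}(g)=Z_{G(\bar k)}(s)\cap Z_{G(k)}(u),$$
and the right side is determined by an element of $\mathcal C(M)\times\mathcal D(M)$. By Proposition 4.2 and Lemma 5.1,
$$z(G)\le2^{|\Phi|+|W|}\sum_{M\in\mathcal M}d(M)\ll\sum_{M\in\mathcal M}t(M)\ll t(G).$$
The case $s=1$ of the argument shows that $G(k)$ has at most $\sum_Md(M)\ll t(G)$ unipotent classes.

**Lower bound.** Let $k$ be any infinite field; (H) is not needed here. Let $T$ be a maximal $k$-torus. Tori are unirational, so $T(k)$ is Zariski dense in $T$.

Hence some $s\in T(k)$ satisfies $\alpha(s)\ne1$ for all roots $\alpha$, and $w(s)\ne s$ for all $w\ne1$ in $W$. Its centralizer in $G(k)$ is $T(k)$. By density, if $T(k)$ and $T'(k)$ are conjugate in $G(k)$, then so are $T$ and $T'$. Thus $t(G)\le z(G)$. ∎

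## 6. Proof of Theorem B

Over a finite field both numbers are finite. Over an infinite field, Theorem A covers every case except that of a local field of characteristic $p>0$. There $t(G)\le z(G)$ still holds, so the following proposition completes the proof.

**Proposition 6.1.** *If $k$ is a local field of characteristic $p>0$ and $t(G)$ is finite, then (H) holds.*

*Proof.* By Lemma 5.1, $t(M)$ is finite for every $M\in\mathcal M$. Decompose $M_{\rm ad}$ as in Proposition 4.2. It then suffices to prove the following: if $G$ is absolutely almost simple and simply connected over a local field of characteristic $p$, and $p$ is not very good for $G$, then $t(G_{\rm ad})$ is infinite.

By Artin–Schreier theory, $h(\mathbb Z/p)$ is infinite. We use the classification of simple groups over local fields [Ti1], [Ti2, §4].

*Inner type $A_{n-1}$ with $p\mid n$.* Here $G_{\rm ad}=\mathrm{PGL}_1(\mathcal A)$ with $\deg\mathcal A=n$. There are infinitely many non-isomorphic separable extensions of degree $n$: take cyclic extensions of degree $p$ of the unramified extension of degree $n/p$. By local class field theory, each of them embeds in $\mathcal A$. They give infinitely many non-conjugate maximal tori.

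In all other types $G$ is isotropic, so $|W_k|$ is even. Lemma 2.2(c) then settles $p=2$. Two cases remain for odd $p$.

*Exceptional types.* Groups of type $G_2$, $F_4$ and $E_8$ are split. Groups of type $E_6$ and $E_7$ have relative root system $G_2$, $F_4$, $E_6$ or $E_7$. In every case $p$ divides $|W_k|$, and Lemma 2.2(c) applies.

*Outer type $A_{n-1}$ with $p\mid n$.* Here $G$ is the special unitary group of an $n$-dimensional hermitian space over a quadratic extension. Choose a nondegenerate subspace of dimension $p$. Its special unitary group is quasi-split, because $p$ is odd. Lemma 2.2(b) gives $h_p\ll t(G_{\rm ad})$, and $h_p$ is infinite. ∎

## 7. Proofs of the corollaries

Put $N=|W|^{2r}$. The next lemma follows the method of Borel and Serre [BSe], keeping track of degrees.

**Lemma 7.1.** *Suppose that $k$ is perfect or $p\nmid|W|$. If $H^1(\Gamma,F)$ is finite for every finite $\Gamma$-group $F$ of order dividing $N$, then $t(G)$ is finite.*

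*Proof.* We may assume that $G$ is semisimple and simply connected, with $r\ge1$. Fix a maximal $k$-torus $T_0$. The classes of maximal $k$-tori inject into $H^1(k,N_G(T_0))$, which maps to the finite set $H^1(\Gamma,W)$. The fibre through the class of a torus $T$ is a quotient of $H^1(k,T)$. So it suffices to show that each $H^1(k,T)$ is finite.

Write $T=\prod R_{k_i/k}T_i$ according to the absolutely almost simple factors. Then $H^1(k,T)=\prod H^1(k_i,T_i)$. The splitting field of $T_i$ has Galois group contained in $\operatorname{Aut}\Phi_i$. Since $\Phi_i$ is irreducible, $|\operatorname{Aut}\Phi_i|$ divides $|W(\Phi_i)|^2$, and hence divides $m=|W|^2$. So $m$ annihilates $H^1(k,T)$.

By our hypothesis on $k$, the $m$-th power map is surjective on $T(k_s)$. So $H^1(k,T)$ is a quotient of $H^1(\Gamma,T(k_s)[m])$. This is finite, since the order of $T(k_s)[m]$ divides $m^r=N$. ∎

**Proof of Corollary C.** (1) The hypothesis implies that $h_N$ is finite. Apply Lemma 2.1(a), Lemma 7.1 and Theorem A.

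(2) Let $F$ be a finite $\Gamma$-group of order prime to $p$, and let $\Gamma'$ be an open subgroup acting trivially on $F$. A cocycle restricts to a homomorphism $\Gamma'\to F$, which is trivial on wild inertia. The tame quotient of $\Gamma'$ is topologically generated by two elements, so there are finitely many such homomorphisms. A cocycle is determined by this restriction and its values on coset representatives. Hence $H^1(\Gamma,F)$ is finite. If $p\nmid|W|$, Lemma 7.1 and Theorem A now show that $z(G)$ is finite.

Conversely, suppose that $G$ is split and $p$ divides $|W|$. Since $h(\mathbb Z/p)$ is infinite, Lemma 2.2(c) shows that $t(G)$ is infinite. Hence so is $z(G)$. ∎

**Proof of Corollary D.** The Weyl group is $S_n$, so (H) holds. We recall the standard proof that $t(\mathrm U(\varphi))=\tau(\varphi)$.

Let $V$ be the underlying space. Maximal $k$-tori of $\mathrm U(\varphi)$ correspond to étale $K$-subalgebras of $\operatorname{End}_K(V)$ of degree $n$ that are stable under the adjoint involution. The torus is the group of elements of norm one in the algebra. Such an algebra equals $E\otimes_kK$, where $E$ is its subalgebra of self-adjoint elements.

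The space $V$ is free of rank one over $E\otimes K$. A choice of generator identifies $\varphi$ with $\operatorname{Tr}(a\bar xy)$ for a unique $a\in E^\times$. Changing the generator multiplies $a$ by a norm. An isometry carrying one torus to another gives an isomorphism of the pairs $(E,a)$, and conversely. So $t(\mathrm U(\varphi))=\tau(\varphi)$, and Theorem A gives the inequalities.

Now suppose that $k$ has finitely many separable extensions of degree at most $2n$. Then there are finitely many algebras $E$. Each group $E^\times/E^{\times2}$ is finite: by Kummer theory if $p\ne2$, and because $k$ is perfect if $p=2$. Squares are norms, so $\tau(\varphi)$ is finite. ∎

## 8. Examples

**8.1. A unitary group over a field not of type (F).** Let $k$ be the field of all totally real algebraic numbers. The elements $\sqrt\ell$, for $\ell$ prime, are independent modulo squares. So $k$ has infinitely many quadratic extensions.

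Let $\varphi=\sum\bar x_iy_i$ over $k(\sqrt{-1})$. Hermitian matrices have totally real eigenvalues, so only $E=k^n$ occurs in Corollary D. The coordinates of $a$ are totally positive, hence squares. Thus $\tau(\varphi)=1$, and $z(\mathrm U(\varphi))$ is finite for every $n$.

**8.2. The solvable closure of $\mathbb Q$.** Let $G$ be split over this field. Then $z(G)$ is finite if and only if $W$ is solvable.

If $W$ is solvable, every maximal torus is split, so $t(G)=1$. Otherwise $W$ contains $\mathrm{Alt}_5$. The field $\mathbb Q$ has infinitely many linearly disjoint $\mathrm{Alt}_5$-extensions, and they remain so over the solvable closure. By Lemma 2.2(c), $t(G)$ is infinite. For example, $F_4(k)$ has finitely many $z$-classes and $\mathrm{SL}_5(k)$ has infinitely many.

**8.3. A restriction on $p$ is needed over imperfect fields.** Let $k$ be the separable closure of $\mathbb F_p(x,y)$, and let $n\ge p$. Then $t(\mathrm{GL}_n)=1$.

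For $a\in k$ put $\theta_a=x^{1/p}+ay^{1/p}$ and $K_a=k(\theta_a)$. These purely inseparable extensions of degree $p$ are pairwise distinct, hence pairwise non-isomorphic over $k$. Let $g_a$ act on $K_a\oplus k^{n-p}$ as $(\theta_a,1)$. Its centralizer in $\mathrm{GL}_n(k)$ spans the algebra $K_a\times M_{n-p}(k)$. So $z(\mathrm{GL}_n)$ is infinite.

Thus the bound of Theorem A holds for $\mathrm{GL}_n$ over all fields of characteristic $p>0$ exactly when $p\nmid|W|$. In particular, (H) cannot be weakened to "$p$ is very good for $G$".

**8.4. Connectedness is needed.** The orthogonal group of $x^2+y^2$ over $\mathbb Q$ has a single maximal torus. The centralizer of the reflection $r_v$ is $\{\pm1,\pm r_v\}$. Its conjugacy class determines the square class of $v\cdot v$, and infinitely many square classes occur. So this group has infinitely many $z$-classes.
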